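# Non-Gibbsian solutions of Fokker–Planck equations for gradient systems in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fokker–Planck equation on a Hilbert space that corresponds to a nearest neighbour stochastic gradient system on $\mathbb Z^d$. For $d\le2$ its tempered stationary solutions are Gibbs measures. We prove that this fails for every $d\ge3$, even for a translation invariant interaction with bounded second derivatives. For inhomogeneous interactions the non-Gibbsian solution can have uniformly bounded moments if $d\ge5$. For $d\ge9$ we also obtain a solution of the parabolic equation that oscillates for ever.

**Mathematics Subject Classification:** 60H15, 60K35, 35Q84, 82C20

## 1 Introduction

Bogachev, Da Prato and Röckner [3] constructed transition probabilities for infinite dimensional diffusions by solving the Fokker–Planck equation directly. Well-posedness of such equations, and of the underlying stochastic equations, has since been studied extensively (see e.g. [2], [4], [8], [9]). Once the transition probabilities exist, one wants to know which solutions survive for large times. For a gradient drift in finite dimensions only the Boltzmann distribution does. In infinite dimensions the corresponding question, whether *invariance implies Gibbsian*, is the subject of this paper.

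Let $u=(u_x)_{x\in\mathbb Z^d}$, $u_x\in\mathbb R^n$, and consider the formal Hamiltonian
$$H(u)=\sum_xW_x(u_x)+\sum_{x\sim y}\Phi_{xy}(u_x,u_y),\tag{1.1}$$
where the second sum runs over nearest neighbour bonds. We always assume that $W_x$ and $\Phi_{xy}$ are smooth, and that their second derivatives, and their gradients at the origin, are bounded uniformly in $x,y$. The gradient system is
$$du_x=b_x(u)\,dt+\sqrt2\,dB_x,\qquad b_x=-\partial_xH,\tag{1.2}$$
with independent Brownian motions $B_x$. Its drift is Lipschitz on the Hilbert space $\mathbb H=\{u:\sum_xe^{-|x|}|u_x|^2<\infty\}$, so (1.2) is well posed there. The Kolmogorov operator is $Lf=\sum_x(\partial_x^2f+b_x\cdot\partial_xf)$, where $\partial_x^2$ is the Laplacian in $u_x$. It acts on functions $f\in C_b^\infty$ of finitely many spins. The laws $\mu_t$ of a solution satisfy the Fokker–Planck equation
$$\int f\,d\mu_t=\int f\,d\mu_s+\int_s^t\!\!\int Lf\,d\mu_r\,dr.\tag{1.3}$$
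A *stationary solution* is a probability measure with $\int Lf\,d\mu=0$ for all such $f$. We call $\mu$ *tempered* if $\int|u_x|^2d\mu$ grows at most polynomially in $x$ and the bond forces $\nabla\Phi_{xy}(u_x,u_y)$ have uniformly bounded variance. A tempered measure is *Gibbsian* if
$$\int(Y\cdot b+\operatorname{div}Y)\,d\mu=0\tag{1.4}$$
for all smooth vector fields $Y$ with bounded derivatives that involve finitely many spins.

**Remark 1.1.** (i) Identity (1.4) is the differential form of the Dobrushin–Lanford–Ruelle equations. It is also equivalent to the symmetry of $L$ in $L^2(\mu)$; see [1], [6]. Every Gibbs measure is a stationary solution.

(ii) Some growth restriction is needed to make the converse meaningful. The lattice equation $\dot u=\Delta u-u$ has the time periodic solution $\operatorname{Re}(e^{it}\lambda^{x_1})$, where $\lambda+\lambda^{-1}=3+i$. It produces non-Gibbsian stationary solutions of exponential growth.

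The converse is known for translation invariant *measures* in every dimension (Holley [13], Holley and Stroock [15], Fritz [10]). For general measures, Holley and Stroock [14] proved it for stochastic Ising models with $d\le2$. Their theorem was extended to diffusions in [15] and [10], and by Bogachev, Röckner and Wang [7]; see [16] for more recent work on jump processes. The paper [7] allows noncompact spins and inhomogeneous interactions, and it treats $d\ge3$ under decay assumptions on the interaction. To our knowledge it has remained open whether the restriction to $d\le2$ is necessary (cf. [7] and [17, Chapter IV]).

We show that it is necessary. Our results are as follows.

- For every $d\ge3$ there is a system (1.2) with a tempered invariant measure that is not Gibbsian. For $d\ge5$ all moments of its spins are bounded uniformly in $x$ (Theorem 3.4).
- For every $d\ge3$ there is such an example with a translation invariant interaction (Theorem 5.2).
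- For $d\ge9$ there is a system for which (1.3) has a solution with bounded moments that oscillates with constant amplitude for all times (Theorem 4.1).

Together with the known Proposition 2.2, this shows that in the class (1.1) invariance implies Gibbsian if and only if $d\le2$. Our spins are unbounded, and in the translation invariant example some components grow polynomially in $x$. We do not settle the question for compact spin spaces or for the Ising model.

The closest earlier examples that we know are deterministic. Gallay and Slijepčević [11] showed that formally gradient partial differential equations in dimension greater than two can have periodic orbits. Our examples have to withstand noise at every site, and they rest on a different mechanism, a gear train. Cubes of geometrically growing size act as rigid wheels, and each wheel turns $q$ times faster than the next larger one. A torque applied to a very distant wheel then drives the smallest one, while the total dissipation stays bounded. An exact symmetry bounds the resulting probability current from below, and an almost exact differential bounds it from above.

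Section 2 recalls the current and the case $d\le2$. Section 3 contains the main construction, Section 4 the oscillating solutions, and Section 5 the application to translation invariant interactions. Throughout, $\|\cdot\|_p$ is the $L^p$ norm with respect to the probability measure under consideration.

## 2 The current of a stationary solution

We use the following theorem of Bogachev and Röckner [5]; see [6] for the version on manifolds.

**Lemma 2.1.** *Let $\mathcal M$ be a Euclidean space, or the product of one with a circle. Let $\mu$ be a probability measure on $\mathcal M$, and let $b\in L^2(\mu)$ be a vector field with $\int(\Delta f+b\cdot\nabla f)\,d\mu=0$ for all $f\in C_c^\infty$. Then $\mu$ has a density $\psi\in W^{1,1}_{\rm loc}$, and $\nabla\psi/\psi$ is the orthogonal projection of $b$ in $L^2(\mu)$ onto the closure of $\{\nabla f:f\in C_c^\infty\}$.*

We call $J=b-\nabla\psi/\psi$ the *current*. It is orthogonal to $\nabla\psi/\psi$. If $\mu$ has a finite second moment, it is also orthogonal to the gradient of every smooth function whose gradient grows at most linearly. Integration by parts gives
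$$\int(Y\cdot b+\operatorname{div}Y)\,d\mu=\int Y\cdot J\,d\mu.\tag{2.1}$$

We include the argument of [14], [10], [7], to show that it applies to the same class as our counterexamples.

**Proposition 2.2.** *If $d\le2$, every tempered stationary solution is Gibbsian.*

**Proof.** The marginal of $\mu$ on $\Gamma_j=[-j,j]^d$ satisfies Lemma 2.1 with drift $\mathbb E[b\mid u_{\Gamma_j}]$. Let $J^j$ be its current and $D_j=\|J^j\|_2^2$. By (2.1), $J^{j-1}_x=\mathbb E[J^j_x\mid u_{\Gamma_{j-1}}]$ for $x\in\Gamma_{j-1}$. Hence
$$\sum_{x\in\Gamma_j\setminus\Gamma_{j-1}}\|J_x^j\|_2^2\le D_j-D_{j-1}.$$
The drift of the marginal is a gradient plus the conditional expectations of the centred forces of the bonds leaving $\Gamma_j$. These act only on $\Gamma_j\setminus\Gamma_{j-1}$ and have bounded $L^2$ norms. By orthogonality, $D_j^2\le Cj^{d-1}(D_j-D_{j-1})$. If some $D_j$ were positive, we would have $D_{j-1}^{-1}-D_j^{-1}\ge cj^{1-d}$ for all large $j$. This is impossible for $d\le2$. So all the currents vanish, which is (1.4). $\square$

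## 3 Existence of non-Gibbsian stationary solutions

From now on $d\ge3$. The spins are $v_x=(v_x^{(0)},v_x^{(1)})\in\mathbb C^2=\mathbb R^4$, and $\zeta\cdot\zeta'=\operatorname{Re}(\bar\zeta\zeta')$. We write $\langle f\rangle_\Lambda$ for the average of $f_x$ over $x\in\Lambda$.

Fix a smooth map $T:\mathbb C\to\mathbb C$, bounded together with all its derivatives, such that
$$T(e^{is}\zeta)=e^{is}T(\zeta),\qquad T(\zeta)=\zeta\ \text{ for }|\zeta|\le2,\qquad\|DT\|\le1,\qquad\|D^2T\|\le\tfrac14.$$
Such a map is obtained by dilating a smooth radial truncation of the identity by a large factor. For an integer $q\ge2$ put
$$P(\zeta)=\eta(|\zeta|)\,(\zeta/|\zeta|)^q.$$
Here $\eta$ is smooth, $0\le\eta\le1$, $|\eta'|\le5$, $\eta=0$ on $[0,\frac14]$ and $\eta=1$ on $[\frac12,\infty)$. Then $\|DP\|\le5q$, and $\|D^2P\|\le Cq^2$ with an absolute constant.

For integers $R\ge2$ and $k\ge k_0$ put $\ell_k=(R^2-1)R^k$ and
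$$\Lambda_k=\{x\in\mathbb Z^d:R^k\le x_1<R^{k+2},\ 0\le x_j<\ell_k\text{ for }j\ge2\},\qquad O_k=\Lambda_k\cap\Lambda_{k+1}.$$
Thus $\Lambda_k$ is a cube of side $\ell_k$, $|O_k|\ge\frac12|\Lambda_k|$, and $\Lambda_k\cap\Lambda_j=\emptyset$ for $j\ge k+2$. The *$k$-th wheel* consists of the variables $v^k_x:=v_x^{(k\bmod2)}$, $x\in\Lambda_k$. Different wheels have no variable in common. We call the remaining variables $v_x^{(i)}$ *idle*.

Given $A\ge1$, $\beta\in[0,1]$ and $\delta\in(0,\frac18]$, set
$$a_k=A\ell_k^\beta,\qquad\gamma_k=\ell_k^{-2-\delta},\qquad I_k=a_k^2\ell_k^d,\qquad\kappa_k=\gamma_kI_k.$$
One may think of these as the radius, relaxation rate, friction and maximal torque of the wheel. Define
$$H=\sum_{k\ge k_0}\Big[\frac12\sum_{\substack{x\sim y\\x,y\in\Lambda_k}}|v^k_x-v^k_y|^2+\frac{\gamma_k}2\sum_{x\in\Lambda_k}|v_x^k|^2-\kappa_k\Big\langle T\Big(\frac{v^k}{a_k}\Big)\cdot P\Big(\frac{v^{k+1}}{a_{k+1}}\Big)\Big\rangle_{O_k}\Big]+\frac12\sum_{\rm idle}|v_x^{(i)}|^2.\tag{3.1}$$
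This Hamiltonian is of the form (1.1), and its drift is linear plus bounded. Each term is invariant under the *gear rotation*
$$v^k\mapsto e^{iq^{-k}s}v^k\quad\text{for all }k\text{ simultaneously},\qquad s\in\mathbb R.\tag{3.2}$$

**Hypothesis 3.1.** We have $\sigma:=d-4+2\beta\ge8\delta$ and
$$5q\sup|T|\cdot R^{-(d+2\beta-2-\delta)}\le\tfrac1{100}.$$

Note that $\kappa_k\ge\ell_k$ and that $\kappa_{k-1}/\kappa_k=R^{-(d+2\beta-2-\delta)}$. The parameters are chosen in the order $\beta,\delta$; then $R,q$; then $A$; then $k_0$. Constants $C$ may depend on all of them except $k_0$. They never depend on $k$ or on the cutoff $N$ introduced next.

**The driven system.** Let $N>k_0$ and $\Gamma=[-R^{N+3},R^{N+3}]^d$. Make the $(N+1)$-st wheel rigid by imposing $v_x^{N+1}=a_{N+1}e^{i\theta}$ for all $x\in\Lambda_{N+1}$. Freeze at zero all larger wheels and all spins outside $\Gamma$. The remaining configurations form the product $\mathcal M_N$ of a Euclidean space and a circle. We give it the induced metric, which is $I_{N+1}d\theta^2$ on the circle, and identify vector fields with one-forms.

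Let $H_N$ be the sum of the terms of $H$ involving a site of $\Gamma$. The *driven system* is the diffusion on $\mathcal M_N$ with generator $\Delta+b^N\cdot\nabla$, where
$$b^N=-\nabla H_N+\alpha,\qquad\alpha=q^{N+1}d\theta.\tag{3.3}$$
In the Euclidean variables its drift is a stable linear map plus a bounded one. So it has a stationary law $\mu_N$ with finite moments of all orders.

In Section 5 we shall need the same arguments for a perturbed Hamiltonian, so we allow for errors from the start. Put $[x]=\max(|x|,R^{k_0})$.

**Hypothesis 3.2.** The spins may have further components, which are frozen outside $\Gamma$. The Hamiltonian $H$ may be replaced in (3.3) by another Hamiltonian $\widetilde H$ of the form (1.1). The driven system has a stationary law $\mu_N$ with finite moments of all orders. The errors $\rho_x=\partial_{v_x}H-\partial_{v_x}\widetilde H$ satisfy
$$\|\rho_x\|_p\le C_{p,m}[x]^{-m}\qquad\text{for all }x\in\Gamma\text{ and }p,m\ge1.$$

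For $H$ itself this holds with $\rho=0$. Let $\Delta_k$ be the graph Laplacian of $\Lambda_k$. For $k_0\le k\le N$ we have
$$dv^k=(\Delta_kv^k-\gamma_kv^k+f^k+\rho^k)\,dt+\sqrt2\,dB^k,\tag{3.4}$$
where $f^k$ comes from the last term in the bracket of (3.1). We have $|f^k_x|\le C\gamma_ka_k$, with $C$ independent of $A$. Moreover $\langle f^k\rangle_{\Lambda_k}=\gamma_ka_kg_k$, where
$$g_k=\Big\langle DT\Big(\frac{v^k}{a_k}\Big)^{\!\top}P\Big(\frac{v^{k+1}}{a_{k+1}}\Big)\Big\rangle_{O_k}+\frac{\kappa_{k-1}}{\kappa_k}\Big\langle DP\Big(\frac{v^k}{a_k}\Big)^{\!\top}T\Big(\frac{v^{k-1}}{a_{k-1}}\Big)\Big\rangle_{O_{k-1}}.\tag{3.5}$$
The second term is absent for $k=k_0$. By Hypothesis 3.1 it has modulus at most $\frac1{100}$, so $|g_k|\le1.01$. The position of the $k$-th wheel is
$$z_k=\langle v^k\rangle_{\Lambda_k}/a_k.$$

**Lemma 3.3.** *Assume Hypothesis 3.1, and let $A$ and then $k_0$ be large enough. Let $v(t)$, $t\in\mathbb R$, have second moments bounded in time and satisfy (3.4) for $k_0\le k\le N$, with $\rho$ bounded as in Hypothesis 3.2. Suppose that $v_x^{N+1}(t)$ does not depend on $x$ and has modulus $a_{N+1}$. Then at every time, for $k_0\le k\le N$ and neighbours $x,y\in\Lambda_k$,*
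$$\|v_x^k\|_p\le C_pa_k,\qquad\|v^k_x-v^k_y\|_p\le C_p,\tag{3.6}$$
*and the event $\mathcal B_k=\{|g_k-P(z_{k+1})|>\frac1{50}\}$ has probability at most $C/\ell_k$.*

**Proof.** We drop the index $k$ where possible. By variation of constants from time $-\infty$, $v^k=Z+V+V'$. Here $Z$ is the stationary Gaussian solution of the linear equation, and $V$ and $V'$ are the contributions of $f^k$ and $\rho^k$. Clearly $\|V'_x\|_p\le C_p/\ell$ and $|\langle V\rangle_\Lambda|\le1.01\,a$.

Let $p_s$ be the kernel of $e^{s\Delta_k}$. For neighbours $x,y$ we have
$$\int_0^\infty\|p_s(x,\cdot)-p_s(y,\cdot)\|_{\ell^1}\,ds\le\ell.$$
To see this, couple two random walks by moving their common coordinates together and the remaining coordinate independently until they meet. If $D$ is their distance, the generator applied to $D(2\ell-D)$ is at most $-4$ before they meet. So the mean coupling time is at most $\ell/2$. It follows that
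$$|V_x-V_y|\le Ca\ell^{-1-\delta},\qquad|V_x-\langle V\rangle_\Lambda|\le Ca\ell^{-\delta}.$$

Each real component of $\langle Z\rangle_\Lambda/a$ has variance $1/\kappa$. Each real component of $Z^\circ=Z-\langle Z\rangle_\Lambda$ has covariance $G\le(-\Delta_k)^{-1}$ on functions of mean zero. The cosine eigenbasis of the cube gives $\|G\|\le\ell^2$ and, since $d\ge3$, $G(x,x)\le C_d$. These bounds prove (3.6).

They also show that $\langle|Z^\circ|^2\rangle_\Lambda$ has mean at most $2C_d$ and variance at most $4\ell^{-2d}\|G\|\operatorname{Tr}G\le C\ell^{2-d}$. Put $w_k=\langle|v^k/a_k-z_k|^2\rangle_{\Lambda_k}^{1/2}$, so that $w_{N+1}=0$. By Chebyshev's inequality, outside an event of probability $C/\ell_k$,
$$|z_k|\le2,\qquad w_k\le C_d'/A+C\ell_k^{-\delta},$$
where $C_d'$ depends only on $d$. When $|z_k|\le2$ we have $DT(z_k)=\mathrm{Id}$, so (3.5) gives
$$|g_k-P(z_{k+1})|\le\tfrac1{100}+C_1(w_k+w_{k+1}),\qquad C_1=C_1(d,R,q).$$
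For $A$ and then $k_0$ large, the last term is at most $\frac1{100}$ outside an event of probability $C/\ell_k$. $\square$

**Theorem 3.4.** *Let $d\ge3$ and $\beta\in[0,1]$ with $2\beta>4-d$. For a suitable choice of the parameters, system (1.2) with Hamiltonian (3.1) has an invariant probability measure $\mu$ with the following properties.*

*(i) For all $p$ we have $\|v_x\|_p\le C_p(1+|x|)^\beta$, and all bond forces are bounded in $L^p(\mu)$ uniformly. In particular, $\mu$ is a tempered stationary solution.*

*(ii) For some $K$,*
$$\sum_{k=k_0}^Kq^{-k}\sum_{x\in\Lambda_k}\int(iv_x^k)\cdot b_x^k\,d\mu\ge\frac14.\tag{3.7}$$
*In particular, $\mu$ is not Gibbsian.*

**Remark 3.5.** (i) One can take any $\beta\in(\frac12,1]$ if $d=3$, any $\beta\in(0,1]$ if $d=4$, and $\beta=0$ if $d\ge5$.

(ii) The left side of (3.7) is a weighted sum of the mean angular velocities of the wheels. By Claim 2 below, the currents of the finite dimensional marginals of $\mu$ are bounded in $L^2(\mu)$. So even finite total entropy production does not force the Gibbs property.

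(iii) With $\alpha=0$ the same construction yields a Gibbs measure satisfying (i).

**Proof of Theorem 3.4.** Take $\delta=\min(\sigma,1)/8$. Choose $R$ large and an integer $q$ with
$$R^{d/2+\beta+\delta/2}\le q\le R^{d/2+\beta+\delta}.$$
Then $qR^{-(d+2\beta-2-\delta)}\le R^{-\sigma/2+2\delta}\le R^{-\sigma/4}$, so Hypothesis 3.1 holds for large $R$. Moreover,
$$cR^{\delta k}\le q^{2k}/I_k\le CR^{2\delta k},\qquad I_k/\kappa_k^2\le\ell_k^{2\delta-\sigma}\le\ell_k^{-6\delta}.\tag{3.8}$$
Choose $A$ as in Lemma 3.3. We work under Hypothesis 3.2. Expectations refer to $\mu_N$, and $J$ is the current of $\mu_N$. Put $e_k=z_k-P(z_{k+1})$. The proof consists of three claims.

**Claim 1.** *For $k_0\le k\le N$ we have $\mu_N(|e_k|>\frac14)\le C\ell_k^{-6\delta}(1+\|J\|_2^2)$.*

**Claim 2.** *If $k_0$ is large, then $\sup_N\|J\|_2<\infty$.*

**Claim 3.** *If $k_0$ is large, there is $K$ such that (3.7) holds for $\mu_N$, for all $N\ge K+2$.*

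**Proof of Claim 1.** Let $\varphi(e)=\vartheta(|e|)e/|e|$, where $\vartheta$ is smooth, $0\le\vartheta\le1$, $\vartheta=0$ on $[0,\frac18]$ and $\vartheta=1$ on $[\frac14,\infty)$. Let $Y$ be the vector field that translates every spin of the $k$-th wheel by $a_k\varphi(e_k)$. Writing $\varphi$ for $\varphi(e_k)$, we have
$$|Y|^2=I_k|\varphi|^2\le I_k|\varphi|,\qquad|\operatorname{div}Y|=|\operatorname{Tr}D\varphi|\le C.$$
By (3.4),
$$Y\cdot b^N=\kappa_k\,\varphi\cdot\big(g_k-P(z_{k+1})-e_k\big)+a_k\,\varphi\cdot\sum_{x\in\Lambda_k}\rho^k_x.$$
Since $\varphi\cdot e_k\ge|\varphi|/8$, the first term is at most $-\kappa_k|\varphi|/10+3\kappa_k\mathbf 1_{\mathcal B_k}$. The second has expectation at most $C$. Now (2.1) and Lemma 3.3 give
$$\frac{\kappa_k}{10}\,\mathbb E|\varphi|\le C\frac{\kappa_k}{\ell_k}+C+\big(I_k\,\mathbb E|\varphi|\big)^{1/2}\|J\|_2.$$
By Young's inequality, $\mathbb E|\varphi|\le C(\ell_k^{-1}+I_k\kappa_k^{-2}\|J\|_2^2)$. The claim follows from (3.8) and $6\delta\le1$. $\square$

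**Proof of Claim 2.** Let $\mathcal G_k$ be the event that $|e_j|\le\frac14$ for all $k\le j\le N$. Summing Claim 1 over $j$ gives
$$\mu_N(\mathcal G_k^c)\le C\ell_k^{-6\delta}(1+\|J\|_2^2).\tag{3.9}$$
We have $|z_{N+1}|=1$, and $|P(\zeta)|=1$ for $|\zeta|\ge\frac12$. By downward induction, $\frac34\le|z_j|\le\frac54$ on $\mathcal G_k$ for $k\le j\le N+1$.

Choose $S\in C_c^\infty(\mathbb C^2)$ equal to the principal argument of $\zeta\overline{P(\zeta')}$ in a neighbourhood of the compact set
$$\{(\zeta,\zeta'):|\zeta-P(\zeta')|\le\tfrac14,\ \tfrac34\le|\zeta'|\le\tfrac54\}.$$
On this set $dS=d\arg\zeta-q\,d\arg\zeta'$. Define the single-valued function
$$U=\sum_{k=k_0}^Nq^kS(z_k,z_{k+1}).$$
Write $\alpha+dU=\sum_{k=k_0}^{N+1}\omega_k$, where $\omega_k$ involves only $dz_k$. These forms are mutually orthogonal. Since the real and imaginary parts of $z_k$ have gradients of length at most $I_k^{-1/2}$, we have $|\omega_k|^2\le Cq^{2k}/I_k$.

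For $k>k_0$ the form $\omega_k$ *vanishes on $\mathcal G_{k-1}$*. Indeed, the $(k-1)$-st term of $U$ contributes $-q^kd\arg z_k$ there. This is cancelled by the $k$-th term of $U$ if $k\le N$, and by $\alpha$ if $k=N+1$.

The current is orthogonal to $\nabla\psi/\psi$, to $\nabla H_N$ and to $\nabla U$. Therefore
$$\|J\|_2^2=\mathbb E[J\cdot\alpha]=\mathbb E[J\cdot(\alpha+dU)],$$
and so $\|J\|_2\le\|\alpha+dU\|_2$. By (3.8) and (3.9),
$$\|J\|_2^2\le CR^{2\delta k_0}+C\sum_{k>k_0}R^{-4\delta k}\,(1+\|J\|_2^2).$$
For large $k_0$ the coefficient of $\|J\|_2^2$ on the right is at most $\frac12$. Since $\|J\|_2$ is finite, the claim follows. $\square$

**Proof of Claim 3.** Let $X$ be the generator of the gear rotation (3.2) on $\mathcal M_N$. Thus $X^k_x=iq^{-k}v_x^k$ for $k\le N$, and its component along the circle is $q^{-N-1}\partial_\theta$. It is divergence free, it annihilates the unperturbed Hamiltonian, and $\alpha(X)=1$. By (2.1), Hypothesis 3.2 and (3.6),
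$$\mathbb E[X\cdot J]=\mathbb E[X\cdot b^N]=1+\sum_{k=k_0}^{N+1}q^{-k}\sum_{x\in\Lambda_k}\mathbb E[(iv^k_x)\cdot\rho_x^k]\ge\frac12$$
if $k_0$ is large. Let $X_K$ be the part of $X$ acting on the wheels $k\le K$. By (3.6) and (3.8),
$$\|X-X_K\|_2^2\le C\sum_{k>K}q^{-2k}I_k\le CR^{-\delta K}.$$
By Claim 2 we can choose $K$, independent of $N$, such that $\mathbb E[X_K\cdot J]\ge\frac14$. As $\operatorname{div}X_K=0$, (2.1) gives $\mathbb E[X_K\cdot b^N]\ge\frac14$, which is (3.7). $\square$

It remains to let $N\to\infty$. Each coordinate obeys its own equation in (1.2) once $N$ is large. Its moments, and those of its drift, are bounded uniformly in $N$: this is (3.6) for the wheels, and is clear for the idle variables. Hence the stationary driven processes, together with their Brownian motions, are tight in a countable product of spaces $C(\mathbb R)$.

Any limit point is a stationary solution of (1.2). Its moments grow polynomially in $x$, so it takes values in $\mathbb H$. Its one-time law $\mu$ is therefore invariant, and it is a stationary solution of (1.3) by Itô's formula. The bounds (3.6) pass to the limit and give (i). Inequality (3.7) passes to the limit by uniform integrability. It contradicts (1.4) with $Y=X_K$. $\square$

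## 4 Oscillating solutions of the parabolic equation

In high dimensions one can use a smaller gear ratio. The phase of the smallest wheel is then locked to the motion at infinity, in spite of the noise.

**Theorem 4.1.** *Let $d\ge9$ and $\beta=0$. For a suitable choice of the parameters in (3.1), equation (1.3) has a solution $(\mu_t)_{t\in\mathbb R}$ with $\sup_{t,x}\int|v_x|^pd\mu_t<\infty$ for all $p$ and*
$$\int z_{k_0}\,d\mu_t=\zeta\,e^{i\omega t},\qquad\omega=q^{-k_0},\quad|\zeta|\ge\tfrac34.$$
*The measures $\mu_t$ are the laws of a solution of (1.2), and none of their limit points as $t\to\infty$ is invariant.*

**Proof.** Take $\delta=\frac18$, $R$ large and an integer $q\in[R^{9/4},R^{7/3}]$. Then Hypothesis 3.1 holds. Choose $A$ as in Lemma 3.3. Prescribe $v_x^{N+1}(t)=Ae^{iq^{-N-1}t}$ and consider (3.4) for $k_0\le k\le N$, with $\rho=0$.

By (3.2), the variables $\tilde v^k=e^{-iq^{-k}t}v^k$ solve an autonomous equation, with drift $b^k(\tilde v)-iq^{-k}\tilde v^k$ and with $\tilde v^{N+1}=A$. This drift is stable linear plus bounded, so there is a stationary solution $\tilde v$. Lemma 3.3 applies to the corresponding process $v$. We mark functions of $\tilde v$ by a tilde.

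We first prove that
$$\mathbb E|\tilde z_k-\mathbb E\tilde z_k|^2\le16/\kappa_k.\tag{4.1}$$
Let $F$ be a linear function. The gradient $\xi(s)$ of $F(\tilde v(0))$ with respect to $\tilde v(-s)$ solves
$$\xi'=-D^2H(\tilde v(-s))\,\xi+(iq^{-j}\xi^j)_j,\qquad\xi(0)=\nabla F.$$
At a site of $O_j$, the Hessian of the $j$-th coupling term in (3.1) has three blocks, acting on $(v^j,v^j)$, $(v^j,v^{j+1})$ and $(v^{j+1},v^{j+1})$. Their norms are at most $\gamma_j/2$, $10q\gamma_j$ and $C_0q^2\gamma_j$ respectively. Here and below $C_0$ denotes an absolute constant.

Write $|\cdot|$ for Euclidean norms and $|\cdot|_{O_j}$ for the norm of the restriction to $O_j$. Put $Q=\sum_j\gamma_j^{-1}|\xi^j|^2$. The rotation terms do not contribute to $Q'$. Since $\gamma_j/\gamma_{j+1}=R^{2+\delta}$, Young's inequality gives
$$\tfrac12Q'\le-\sum_j\gamma_j^{-1}|\nabla\xi^j|^2-\tfrac14|\xi|^2+C_0q^2R^{4+2\delta}\sum_j|\xi^{j+1}|^2_{O_j},$$
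where $\nabla$ is the lattice gradient. The Poincaré inequality on $\Lambda_{j+1}$ gives
$$|\xi^{j+1}|_{O_j}^2\le2R^{-d}|\xi^{j+1}|^2+2\ell_{j+1}^2|\nabla\xi^{j+1}|^2.$$
Now $q^2R^{4+2\delta}\le R^{107/12}$, and $107/12<d$. Also $\ell_j^2\gamma_j\to0$. Choosing $R$ and then $k_0$ large, we obtain $Q'\le-\frac14|\xi|^2$.

For fixed $N$ this implies exponential contraction, so $\tilde v(0)$ is a function of the past noise. The Poincaré inequality on Wiener space yields
$$\operatorname{Var}F\le2\,\mathbb E\int_0^\infty|\xi|^2ds\le8Q(0).$$
For $F=\operatorname{Re}z_k$ or $F=\operatorname{Im}z_k$ we have $Q(0)=1/\kappa_k$. This proves (4.1).

Put $\zeta_k=\mathbb E\tilde z_k$. Averaging the equation for $\tilde v^k$ over $\Lambda_k$ and taking expectations gives
$$(1+iq^{-k}/\gamma_k)\,\zeta_k=\mathbb E\tilde g_k.$$
By Lemma 3.3 and (4.1),
$$|\mathbb E\tilde g_k-P(\zeta_{k+1})|\le\tfrac1{50}+C\ell_k^{-1}+20q\,\kappa_{k+1}^{-1/2}\le\tfrac1{10}$$
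if $k_0$ is large. Then also $q^{-k}/\gamma_k\le CR^{-k/8}\le\frac1{10}$. Starting from $\zeta_{N+1}=1$, downward induction gives $|\zeta_k|\ge0.9/1.1>\frac34$ for all $k$.

Thus $\mathbb Ez_{k_0}(t)=\zeta_{k_0}e^{i\omega t}$ with $|\zeta_{k_0}|\ge\frac34$. Add stationary idle variables and let $N\to\infty$ as in Section 3. This gives $(\mu_t)$. Finally, suppose that $\mu_{t_n}\to\mu'$. By the Feller property and the moment bounds, the solution started from $\mu'$ has $\mathbb Ez_{k_0}(t)=\zeta'e^{i\omega t}$ with $|\zeta'|=|\zeta|$. So $\mu'$ is not invariant. $\square$

## 5 Application to translation invariant interactions

We add to each spin a component $h_x\in\mathbb R^m$, a massless Gaussian field whose mean value identifies the site $x$. The interaction then reads the site from $h_x$. Misreadings cannot be excluded, but they are rare enough for Hypothesis 3.2. Put $D=2d+3$.

**Lemma 5.1.** *There are a polynomial map $h^*:\mathbb Z^d\to\mathbb R^m$, harmonic for the lattice Laplacian, and $r_*>0$ such that*
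$$|h^*_x-h_y^*|\ge4|x|^D\qquad\text{whenever }x\ne y\text{ and }|x|\ge\max(|y|,r_*).$$

**Proof.** Every harmonic homogeneous polynomial of degree $n$ becomes discrete harmonic after adding a polynomial of degree at most $n-2$ (cf. Heilbronn [12]). Indeed, its lattice Laplacian has degree at most $n-4$, and the lattice Laplacian maps the polynomials of degree at most $j+2$ onto those of degree at most $j$.

Let $n=D+1$. For each pair $j<l$ correct $(x_j+ix_l)^n$ and $(x_j+ix_l)^{n+1}$ in this way. Let $h^*$ be the list of all the resulting polynomials.

Given $x\ne y$ with $|y|\le|x|$, choose the pair so that $\zeta=x_j+ix_l$ and $\zeta'=y_j+iy_l$ satisfy $|\zeta|\ge|x|/\sqrt d$ and $|\zeta-\zeta'|\ge|x-y|/\sqrt d$. The identity
$$\zeta^n(\zeta-\zeta')=(\zeta^{n+1}-\zeta'^{\,n+1})-\zeta'(\zeta^n-\zeta'^{\,n})$$
gives
$$c|x|^n|x-y|\le2|x|\,|h_x^*-h^*_y|+C|x|^{n-2}|x-y|.$$
Hence $|h_x^*-h_y^*|\ge c'|x|^D$ for large $|x|$. Multiply $h^*$ by a constant. $\square$

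**Theorem 5.2.** *For every $d\ge3$ there are $n$ and smooth functions $W:\mathbb R^n\to\mathbb R$ and $\Phi:\mathbb R^n\times\mathbb R^n\to\mathbb R$, with bounded second derivatives and with $\Phi$ symmetric, such that the gradient system for*
$$\widetilde H(u)=\sum_xW(u_x)+\sum_{x\sim y}\Phi(u_x,u_y)$$
*has a tempered invariant measure that is not Gibbsian.*

**Proof.** Take $\beta=\frac34$ and the parameters of Theorem 3.4, with $k_0$ to be increased. Put
$$L_x=[x]^D,\qquad M_k=\ell_k^{d+1}.$$
For large $k_0$ we have $R^{k_0}\ge r_*$, and $M_k^2\le L_x$ for $x\in\Lambda_k$.

Let $\chi:\mathbb R^m\to[0,1]$ be smooth, equal to $1$ on the closed unit ball and supported in the open ball of radius $2$. For $x\in\bigcup_k\Lambda_k$ set $\chi_x(h)=\chi((h-h^*_x)/L_x)$. By Lemma 5.1 these functions have disjoint supports. Let $\Theta_M(s)=M\Theta(s/M)$, where $\Theta$ is smooth, $0\le\Theta'\le1$, $\Theta(s)=s$ for $s\le1$ and $\Theta'=0$ on $[2,\infty)$.

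For $u=(h,v)\in\mathbb R^m\times\mathbb C^2$, and with $v^k=v^{(k\bmod2)}$, define
$$W(u)=\frac{|v|^2}2-\sum_k\sum_{x\in\Lambda_k}\chi_x(h)\Big[\frac{1-\gamma_k}2\,\Theta_{M_k^2}(|v^k|^2)+\mathbf 1_{O_k}(x)\frac{\kappa_k}{|O_k|}\,T\Big(\frac{v^k}{a_k}\Big)\cdot P\Big(\frac{v^{k+1}}{a_{k+1}}\Big)\Big],$$
$$\Phi(u,u')=\frac{|h-h'|^2}2+\frac12\sum_k\sum_{\substack{(x,y)\in\Lambda_k^2\\x\sim y}}\chi_x(h)\chi_y(h')\,\Theta_{4M_k^2}(|v^k-v'^k|^2).$$
The last sum is over ordered pairs, so $\Phi$ is symmetric. The factors multiplying the cutoffs are $O(M_k^2)$, and their first and second derivatives are $O(M_k)$ and $O(1)$. Since $M_k^2\le L_x$, the functions $W$ and $\Phi$ have bounded second derivatives.

Call a site $x$ *correct* if $|h_x-h^*_x|\le L_x$. At a correct site $\chi_y(h_x)=\mathbf 1_{\{y=x\}}$ and $\nabla\chi_y(h_x)=0$ for all $y$. If $\chi_y(h_x)\neq0$ with $y\ne x$, then $|h_x-h_x^*|\ge2L_y$. Consequently the drift of $h_x$ is $(\Delta h)_x+F_x$ and the drift of $v_x$ is $-v_x+F'_x$, where
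$$|F_x|\le C\,\mathbf 1_{\{x\text{ not correct}\}},\qquad|F_x'|\le C\big([x]^{d+1}+|h_x-h_x^*|\big).\tag{5.1}$$

In the driven system we freeze $h=h^*$ outside $\Gamma$. By (5.1) it has a stationary law with finite moments of all orders. We verify the bound on $\rho$ in Hypothesis 3.2 in three steps.

*Step 1: the field $h$.* The Dirichlet Green function of $\Gamma$ is bounded by a constant $C_d$, because $d\ge3$. Also $\Delta h^*=0$ and $|F_y|\le C|h_y-h_y^*|/L_y$. Variation of constants and Minkowski's inequality give
$$\max_x\|h_x-h_x^*\|_p\le C_p+C\sum_yL_y^{-1}\,\max_x\|h_x-h_x^*\|_p.$$
As $D>d$, the sum $\sum_yL_y^{-1}$ tends to zero as $k_0\to\infty$. For large $k_0$ we therefore have
$$\|h_x-h_x^*\|_p\le C_p.\tag{5.2}$$
In particular, the probability that $x$ is not correct is $O([x]^{-j})$ for every $j$.

*Step 2: the field $v$.* Let $k\le N$. Let $\mathcal A_k$ be the event that all sites within distance $1$ of $\Lambda_k$ are correct. On $\mathcal A_k$ the drift of $v_x^k$ is
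$$\sum_{y\in\Lambda_k,\ y\sim x}c_{xy}(v_y^k-v_x^k)-m_xv_x^k+f^k_x,\qquad c_{xy}=c_{yx}\ge0,\quad m_x\ge\gamma_k.$$
Off $\mathcal A_k$ we use (5.1). With $|v^k|$ denoting the Euclidean norm on $\Lambda_k$, we obtain
$$v^k\cdot b^k\le-\gamma_k|v^k|^2+|v^k|\,\big(C\gamma_ka_k\ell_k^{d/2}+E_k\big),$$
where
$$E_k=C\,\mathbf 1_{\mathcal A_k^c}\,\ell_k^{d/2}\Big(M_k+\max_{\Lambda_k}|h-h^*|\Big).$$
By Step 1, $\|E_k\|_p\le C_p$. Apply stationarity to the function $|v^k|^p$, $p\ge2$, and use Hölder's inequality. This gives
$$\big\||v^k|\big\|_p\le C_p\big(a_k\ell_k^{d/2}+\gamma_k^{-1}+\gamma_k^{-1/2}\ell_k^{d/2}\big)\le C_p\ell_k^d.$$
So the probability that $|v^k|>M_k$ is $O(\ell_k^{-j})$ for every $j$. The rigid and frozen wheels always satisfy $|v_x^k|\le M_k$. For an idle variable at a correct site the term $F'$ vanishes, so the idle variables have uniformly bounded moments.

*Step 3: the errors.* Suppose that $x$ and its neighbours are correct, and that each wheel variable $v^k_y$ at these sites satisfies $|v^k_y|\le M_k$. Then no truncation is active, and the $v_x$-derivatives of $\widetilde H$ and of (3.1) coincide. So $\rho_x=0$ outside an event of probability $O([x]^{-j})$, for every $j$. By (5.1) and Steps 1 and 2, the moments of $\rho_x$ grow at most polynomially in $[x]$, with an exponent independent of $p$. Hölder's inequality now gives the bound in Hypothesis 3.2.

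Lemma 3.3 and Claims 1–3 therefore apply. Using also (5.2), we let $N\to\infty$ as before. We obtain an invariant measure $\mu$ that has polynomially growing moments and satisfies (3.7).

It remains to check the bond forces. Their $h$-components are $\pm(h_x-h_y)$ plus a bounded term, so they have uniformly bounded variance by (5.2). Consider their $v$-components. If both ends of the bond are correct, these vanish except along the bonds of a wheel, where they are at most $|v_x^k-v_y^k|$. Otherwise they are bounded as in (5.1), on an event of probability $O([x]^{-j})$. By (3.6) and Step 1 they are uniformly bounded in $L^2(\mu)$. Thus $\mu$ is tempered, and by (3.7) it is not Gibbsian. $\square$
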